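# A reduction theorem for Dade's conjecture with Galois automorphisms and degree congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dade's projective conjecture has a refinement, going back to Uno and Navarro, which takes into account $p$-adic Galois automorphisms and character degrees modulo $p$. We first reduce this refinement to an inductive condition on quasi-simple groups. The conclusion is equivariant under group automorphisms and holds relative to any normal subgroup. We then verify the condition for simple groups with cyclic Sylow $p$-subgroups. Hence the refined conjecture holds for every finite group whose composition factors have cyclic Sylow $p$-subgroups.

## 1. Introduction

Dade's projective conjecture [Da94] expresses the number of characters of a given defect in a $p$-block as an alternating sum over normalizers of chains of $p$-subgroups. It implies both the Alperin–McKay conjecture and the Alperin weight conjecture. Robinson [Rb00] proved it for $p$-solvable groups, and Eaton and Robinson [ER02] described a minimal counterexample. Späth [Sp17] reduced it to her Character Triple Conjecture for quasi-simple groups. Rossi [Rs25] later reduced the Character Triple Conjecture itself to that case.

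The counting conjectures have also been refined arithmetically. Isaacs and Navarro [IN02] added congruences between degrees, and Navarro [Na04] added Galois automorphisms. Following Uno [Un04], these refinements were carried over to Dade's conjecture, and Turull [Tu17] proved the resulting statement for $p$-solvable groups.

Reductions with Galois automorphisms are known for the McKay conjecture (Navarro, Späth and Vallejo [NSV20]), for the weight conjecture and its block form (Feng, Fu and Zhou [FFZa, FFZb]), and for the Alperin–McKay conjecture (Chen [Ch26a]). To our knowledge, no such reduction has been given for Dade's conjecture. In this paper we give one, and we include the degree congruences.

Fix a prime $p$. Characters take values in $\mathbb K=\overline{\mathbb Q}_p$, and $\mathcal H=\mathrm{Gal}(\mathbb K/\mathbb Q_p)$. For an irreducible character $\chi$ of a finite group $U$, let $\kappa(\chi)$ be the class of $|U|/\chi(1)$ in
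$$\mathbb Q^\times/\{x\in\mathbb Z_{(p)} : x\equiv\pm1 \bmod p\}.$$
Thus $\kappa(\chi)$ records the defect of $\chi$ and, up to sign, its residue modulo $p$.

Let $Z\le K\trianglelefteq G$ be finite groups, where $Z$ is a central $p$-subgroup of $G$. Let $\lambda\in\mathrm{Irr}(Z)$ and let $B$ be a block of $G$. A *chain* of $K$ is a sequence $C=(Z=P_0<\dots<P_n)$ of $p$-subgroups of $K$. Its length is $|C|=n$, and its stabilizer in $G$ is $G_C$.

We write $\mathcal C_+(K)$, respectively $\mathcal C_-(K)$, for the set of pairs $(C,\chi)$ such that $|C|$ is even, respectively odd, $\chi\in\mathrm{Irr}(G_C\mid\lambda)$ and $\mathrm{bl}(\chi)^G=B$.

**Conjecture 1.1 (Dade–Uno–Navarro conjecture).** *Suppose that the defect groups of $B$ properly contain $Z$. Then for every $\sigma\in\mathcal H$ and every class $\kappa$,*
$$\sum_{C}(-1)^{|C|}\,\bigl|\{\chi\in\mathrm{Irr}(G_C\mid\lambda):\ \mathrm{bl}(\chi)^G=B,\ \kappa(\chi)=\kappa,\ \chi^\sigma=\chi\}\bigr|=0,$$
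*where $C$ runs over representatives of the $G$-orbits of chains of $G$.*

In Definition 6.2 we introduce the *inductive DUN condition* for a non-abelian simple group. It is Späth's condition with character triples replaced by $\mathcal H$-triples and the defect replaced by $\kappa$. Our main result is the following.

**Theorem 1.2.** *Suppose that $B$ covers a block of $K$ whose defect groups properly contain $Z$. Assume that every non-abelian simple group involved in $K$ satisfies the inductive DUN condition at $p$. Then there is a bijection*
$$\mathcal C_+(K)/G\longrightarrow\mathcal C_-(K)/G$$
*which preserves $\kappa$ and commutes with the stabilizer of $(K,Z,\lambda,B)$ in $\mathcal H\times\mathrm{Aut}(G)$.*

Taking $K=G$ and counting fixed points of $\sigma$ gives Conjecture 1.1 for $G$. The inductive condition is vacuous for simple groups of order prime to $p$. We also verify it for a family in which it is not vacuous.

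**Theorem 1.3.** *The inductive DUN condition holds at $p$ for every non-abelian simple group with cyclic Sylow $p$-subgroups.*

**Corollary 1.4.** *Conjecture 1.1 holds for every finite group whose composition factors have cyclic Sylow $p$-subgroups.*

The corollary does not restrict the Sylow $p$-subgroups of the group itself. For example, it applies to $\mathrm{SL}_2(8)\wr W$ at $p=3$ for every solvable permutation group $W$.

Our starting point is the centralization of $\mathcal H$-triples of Feng, Fu and Zhou [FFZb, Theorem 4.3]. They replace an invariant Brauer character by a linear character of a central subgroup, keeping the Galois action and block induction. They then combine this with a block-compatible Dade–Glauberman–Nagao (DGN) correspondence. We carry out both steps for ordinary characters of all defects, over all chain stabilizers at once.

Two further points keep the reduction short. We use induction on the relative statement of Theorem 1.2, which turns the cancellation of chains (compare [Rb02]) into an identity in a Burnside ring. We also treat groups that permute their components by a polynomial interpolation in that ring.

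Conjecture 1.1 remains open in general. We do not treat the Schur indices of [Tu17]. For arbitrary groups we obtain equivariant bijections, but we do not claim relations between triples as in [Rs25].

Section 2 fixes notation, and Section 3 compares the chains of a group with those of a normal subgroup. Sections 4 and 5 deal with centralization and the DGN correspondence. Section 6 introduces the inductive condition and applies it to products of components. Theorem 1.2 is proved in Section 7 and Theorem 1.3 in Section 8.

## 2. Notation and preliminary results

Let $\mathcal O$ be the valuation ring of $\mathbb K$, with maximal ideal $\mathfrak p$ and residue field $F$. Standard facts on characters and blocks can be found in [Is76, Na98, Li18]. We identify a block with its idempotent in $FG$ and with the lift of that idempotent to $\mathcal OG$. Both are supported on $p$-regular elements.

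For $z\in FG$ and $U\le G$, let $z_U$ be the part of $z$ supported on $U$. For $\chi\in\mathrm{Irr}(U)$, let $\omega_\chi:\mathbf Z(FU)\to F$ be its central character modulo $\mathfrak p$. We use two familiar facts, in which $z\in\mathbf Z(FU)$. If $P$ is a normal $p$-subgroup of $U$, then
$$\omega_\chi(z)=\omega_\chi(\mathrm{Br}_P(z)).\tag{2.1}$$
If $\chi=\psi^U$ for a character $\psi$ of $V\le U$, then
$$\omega_\chi(z)=\omega_\psi(z_V)\quad\text{and}\quad\kappa(\chi)=\kappa(\psi).\tag{2.2}$$

Let $B$ be a central idempotent of $FG$. We call $\chi\in\mathrm{Irr}(U)$ *$B$-admissible* if $\omega_\chi(B_U)=1$. If $B$ is a block and $U=G_C$, this says that $\mathrm{bl}(\chi)^G=B$. The induced block is defined by [KR89, Lemma 3.2].

If $Z$ is a central $p$-subgroup of a group $N$, the map $FN\to F[N/Z]$ induces a bijection on blocks, and defect groups correspond. A block with defect group $Z$ contains exactly one irreducible character over each $\lambda\in\mathrm{Irr}(Z)$. This character is irreducible modulo $\mathfrak p$.

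An *action* of a group $\mathcal A$ on $G$ will mean a homomorphism $\mathcal A\to\mathcal H\times\mathrm{Aut}(G)$. It gives semilinear actions on $\mathbb KG$, $\mathcal OG$ and $FG$.

**Definition 2.1.** A *datum* is a tuple $(G,K,Z,\lambda,B,\mathcal A)$, where $G,K,Z,\lambda$ are as in Section 1, $B$ is a central idempotent of $FG$, and $\mathcal A$ acts on $G$ stabilizing $K,Z,\lambda,B$. We put $\Gamma=G\rtimes\mathcal A$. The datum is *non-central* if no block of $K$ covered by a block in $B$ has defect group $Z$.

Fix a datum and a class $\kappa$. Let $\Omega$ be a finite $\Gamma$-set on which $Z$ acts trivially. Define the finite $\mathcal A$-set
$$I(\Omega)=\{(c,\chi): c\in\Omega,\ \chi\in\mathrm{Irr}(G_c\mid\lambda)\text{ is $B$-admissible},\ \kappa(\chi)=\kappa\}/G.$$
This construction is additive, so it extends to virtual $\Gamma$-sets. Recall that a virtual $\Gamma$-set is determined by its *marks*, the numbers of points fixed by the subgroups $\Sigma\le\Gamma$.

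A chain is *elementary* if $P_n/Z$ is elementary abelian. In that case $P_n\trianglelefteq G_C$ and $\mathbf C_G(P_n)\le G_C$. By (2.1), the $B$-admissible characters of $G_C$ are then those belonging to the central idempotent $\mathrm{Br}_{P_n}(B)$.

Let $\Lambda(K)$ be the set of even elementary chains of $K$ minus the set of odd ones. Its mark at $\Sigma$ is $1$ minus the Euler characteristic of the poset of $\Sigma$-stable subgroups $P$ with $Z<P\le K$ and $P/Z$ elementary abelian.

The poset of non-trivial elementary abelian $p$-subgroups is equivariantly homotopy equivalent to the poset of all non-trivial $p$-subgroups [TW91]. So using all chains gives the same virtual set $\Lambda(K)$. The usual contraction $P\le P\mathbf O_p(K)\ge\mathbf O_p(K)$ shows that
$$\Lambda(K)=0\quad\text{if }\mathbf O_p(K)>Z.\tag{2.3}$$

We say that the datum is *balanced* if $I(\Lambda(K))=0$ for every $\kappa$. Theorem 1.2 asserts that certain data are balanced. By splitting $B$ into $\mathcal A$-orbits of blocks and passing to stabilizers, it is enough to prove balancedness when $B$ is a block.

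## 3. Chains and normal subgroups

Throughout this section we fix a datum and a $\Gamma$-stable subgroup $N$ with $Z\le N\le K$. If $P$ is a $p$-subgroup of $G$ with $P\cap N=Z$, then $[\mathbf N_N(P),P]\le Z$. Hence $\mathbf N_N(P)/Z=\mathbf C_{N/Z}(P/Z)$.

**Lemma 3.1.** *Let $C$ run over representatives of the $\Gamma$-orbits of elementary chains of $K$ whose last term $P$ satisfies $P\cap N=Z$. Then*
$$\Lambda(K)=\sum_C(-1)^{|C|}\,\mathrm{Ind}_{\Gamma_C}^{\Gamma}\,\Lambda(\mathbf N_N(P)).$$

*Proof.* We compare marks at $\Sigma\le\Gamma$. A $\Sigma$-stable elementary chain of $K$ consists of a unique such chain $C$, followed by a possibly empty chain in the poset
$$\mathcal X=\{R: P<R\le K,\ R/Z\text{ elementary abelian},\ R\cap N>Z\}^\Sigma .$$
Let $\mathcal Y$ be the poset of $\Sigma$-stable subgroups $V$ with $Z<V\le\mathbf N_N(P)$ and $V/Z$ elementary abelian.

The maps $R\mapsto R\cap N$ and $V\mapsto VP$ are order-preserving maps between $\mathcal X$ and $\mathcal Y$. They satisfy $VP\cap N=V$ and $(R\cap N)P\le R$. So the two posets are homotopy equivalent, and the marks agree. ∎

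**Lemma 3.2.** *Let $P\le G$ be a $p$-subgroup with $P\cap N=Z$, and let $e$ be a $P$-stable central idempotent of $FN$. Use bars for images modulo $Z$.*

1. *The image of $\mathrm{Br}_P(e)$ in $F[\mathbf N_N(P)/Z]$ is $\mathrm{Br}_{\bar P}(\bar e)$.*
2. *If a block of $\mathbf N_N(P)$ in $\mathrm{Br}_P(e)$ has defect group $Z$, then so does a block of $N$ in $e$.*

*Proof.* A $p$-regular element of $\bar N$ has a unique $p$-regular lift to $N$. This lift is fixed by $P$ whenever its image is. This proves (1).

For (2) we may therefore assume $Z=1$. Let $f$ be a block of $\mathbf C_N(P)$ of defect zero in $\mathrm{Br}_P(e)$. There is a $P$-stable block $e_1$ in $e$ with $\mathrm{Br}_P(e_1)f=f$, and $e_1$ is also a block of $NP$.

As a block of $\mathbf N_{NP}(P)=\mathbf C_N(P)\times P$, the idempotent $f$ has defect group $P$. By Brauer's first main theorem, $e_1$ has defect group $P$ in $NP$. So it has defect group $P\cap N=1$ in $N$. ∎

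**Proposition 3.3.** *Suppose that $(G,N,Z,\lambda,B,\mathcal A)$ is non-central. For every chain $C$ as in Lemma 3.1, the datum*
$$(G_C,\ \mathbf N_N(P),\ Z,\ \lambda,\ \mathrm{Br}_P(B),\ \Gamma_C)$$
*is non-central. If all these data are balanced, then so is $(G,K,Z,\lambda,B,\mathcal A)$.*

*Proof.* We have $\mathbf N_N(P)=N\cap G_C\trianglelefteq G_C$. Let $e$ be the sum of the blocks of $N$ covered by blocks in $B$. Then $\mathrm{Br}_P(B)=\mathrm{Br}_P(B)\mathrm{Br}_P(e)$, so the first assertion follows from Lemma 3.2(2).

Let $C'$ be an elementary chain of $\mathbf N_N(P)$. The group $P$ is a normal subgroup of $(G_C)_{C'}$. By (2.1), a character of $(G_C)_{C'}$ is $B$-admissible if and only if it is $\mathrm{Br}_P(B)$-admissible.

Hence $I$ sends the term of $C$ in Lemma 3.1 to the virtual set induced from $I(\Lambda(\mathbf N_N(P)))$, formed in the displayed datum. Each of these vanishes. ∎

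We also need the Fong–Reynolds correspondence for chains.

**Proposition 3.4.** *Let $B$ be a block covering the block $e$ of $N$, and put $T=G_e$. The given datum is balanced if $(T,K\cap T,Z,\lambda,Be,\Gamma_e)$ is balanced. If the given datum is non-central, so is the new one.*

*Proof.* We have $\Gamma=G\Gamma_e$, and $B$ is the orthogonal sum of the conjugates ${}^g(Be)$ with $gT\in G/T$. For an elementary chain $C$ with last term $P$, this gives
$$\mathrm{Br}_P(B)=\sum_{gT:\ P\le {}^gT}\mathrm{Br}_P({}^g(Be)).$$
The summands are orthogonal and are permuted by $G_C$. The summand indexed by $gT$ is a central idempotent of $F[G_C\cap{}^gT]$. So induction maps its irreducible characters bijectively onto those of $G_C$ belonging to its orbit sum.

It follows that $(C,\psi)\mapsto(C,\psi^{G_C})$ is a $\Gamma_e$-equivariant bijection from the $T$-orbits of pairs for the new datum to the $G$-orbits of pairs for the given one. It preserves $|C|$, and it preserves $\kappa$ by (2.2).

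Finally, a block of $K\cap T$ covered by $Be$ is the Fong–Reynolds correspondent of a block of $K$ covered by $B$. These two blocks have a common defect group. ∎

## 4. Centralization

In this section and the next we make the following assumption.

**Hypothesis 4.1.** In the datum $(G,K,Z,\lambda,B,\mathcal A)$, the idempotent $B$ is a block. The subgroup $N$ is $\Gamma$-stable, with $Z\le N\le K$, and $B$ covers a $\Gamma$-stable block $e$ of $N$ with defect group $Z$. We write $\theta$ for the unique irreducible character in $e$ over $\lambda$.

Let $e_\theta\in\mathbb KN$ be the central idempotent of $\theta$, and put $A_1=\mathcal ONe_\theta$. Since $\theta$ is irreducible modulo $\mathfrak p$, Nakayama's lemma shows that $A_1$ is a full matrix algebra over $\mathcal O$. For $N\le J\le G$, the algebra $A_J=\mathcal OJe_\theta$ is graded by $J/N$. Its reduction modulo $\mathfrak p$ is $F[J/Z]\bar e$.

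The next theorem is a version of [FFZb, Theorem 4.3] for ordinary characters. Without the Galois action, see [NS14, Section 4].

**Theorem 4.2.** *There are a datum $(G^\bullet,K^\bullet,Z^\bullet,\lambda^\bullet,B^\bullet,\mathcal A)$, a cyclic central subgroup $N^\bullet$ of $G^\bullet$, and $\nu\in\mathrm{Irr}(N^\bullet)$ with the following properties.*

1. *There is an $\mathcal A$-equivariant isomorphism $G^\bullet/N^\bullet\cong G/N$. Write $J^\bullet$ for the preimage of $J/N$. Then $K^\bullet$ is the preimage of $K/N$, $Z^\bullet=\mathbf O_p(N^\bullet)$, and $\lambda^\bullet=\nu_{Z^\bullet}$.*
2. *For $N\le J\le G$ there are bijections $\mathrm{Irr}(J\mid\theta)\to\mathrm{Irr}(J^\bullet\mid\nu)$, $\chi\mapsto\chi^\bullet$, compatible with $\Gamma$. The quotient $\kappa(\chi)/\kappa(\chi^\bullet)$ depends neither on $J$ nor on $\chi$.*
3. *The $B^\bullet$-admissible characters in $\mathrm{Irr}(J^\bullet\mid\lambda^\bullet)$ are exactly the $\chi^\bullet$ with $\chi$ $B$-admissible.*
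4. *If the given datum is non-central, so is the new one.*

*Proof.* For $g\in G$, choose $t_g\in A_1^\times$ inducing the same automorphism of $A_1$ as $g$, and put $u_g=t_g^{-1}g$. The centralizer of $A_1$ in $A_J$ is
$$E_J=\bigoplus_{gN\in J/N}\mathcal Ou_g,\qquad\text{and}\qquad A_J=A_1\otimes E_J.$$
The set $\mathcal U=\bigcup_g\mathbb K^\times u_g$ is a central extension of $G/N$ by $\mathbb K^\times$. The group $\Gamma$ acts on $\mathcal U$, with $g\in G$ acting as conjugation by $u_g$.

Every coset of $\mathbb K^\times$ in $\mathcal U$ contains a finite, non-zero number of solutions of $u^{|G:N|}=1$. A finite normal set of torsion elements generates a finite group. So these solutions generate a finite $\Gamma$-stable group $G^\bullet$ which maps onto $G/N$.

Put $N^\bullet=G^\bullet\cap\mathbb K^\times$, and let $\nu$ be the inclusion of $N^\bullet$ in $\mathbb K^\times$. An element of finite order in $\mathbb K^\times u_g$ lies in $\mathcal O^\times u_g$. Therefore $E_J\cong\mathcal OJ^\bullet e_\nu$.

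Let $\alpha\in\mathcal A$ have Galois component $\sigma$, and let $\psi$ be the automorphism of $G^\bullet$ induced by $\alpha$. Then $(\sigma,\psi)$ acts on $\mathcal OG^\bullet e_\nu$ as $\alpha$ acts on $E_G$. This defines the action of $\mathcal A$ on $G^\bullet$.

The decomposition $A_J=A_1\otimes E_J$ now gives equivariant bijections with $\chi(1)=\theta(1)\chi^\bullet(1)$. This proves (1) and (2).

Let $\nu'$ be the restriction of $\nu$ to the $p'$-part of $N^\bullet$. Then $F\otimes E_G=F[G^\bullet/Z^\bullet]e_{\nu'}$. The image of $B$ in $F\otimes A_G$ is a central idempotent $\beta$ of $F\otimes E_G$. Let $B^\bullet$ be the unique central idempotent of $FG^\bullet$ lifting $\beta$.

All these maps respect the grading by $G/N$. So $B_J$ and $(B^\bullet)_{J^\bullet}$ have the same image in $F\otimes E_J$. Since also $B^\bullet=B^\bullet e_{\nu'}$, we obtain (3).

Finally, $F[K/Z]\bar e$ is a full matrix algebra over $F[K^\bullet/Z^\bullet]e_{\nu'}$. The resulting bijection of blocks respects simplicity of block algebras, and it respects being annihilated by $\beta$. This proves (4). ∎

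## 5. The Dade–Glauberman–Nagao correspondence

Keep Hypothesis 4.1, and use bars for images modulo $Z$. Let $C$ be an elementary chain of $K$ with last term $P$, and suppose that $\mathrm{Br}_P(e)\ne0$. Then $P\cap N=Z$. Put
$$U=G_C,\qquad J=NU,\qquad N^*=N\cap U=\mathbf N_N(P),\qquad e^*=\mathrm{Br}_P(e).$$

The algebra $F\bar N\bar e$ is a matrix algebra with a $\bar P$-stable basis, so its Brauer quotient is again a matrix algebra. By Lemma 3.2(1), $e^*$ is therefore a block of $N^*$ with defect group $Z$. Let $\theta^*$ be its irreducible character over $\lambda$.

Correspondences above $\theta$ and $\theta^*$ go back to Dade [Da80]. Versions with Galois action are due to Turull [Tu08], Ladisch [La11], Fu [Fu26] and, for central defect, Chen [Ch26b]. Compatibility with blocks for Brauer characters is [FFZb, Theorem 6.3].

We prove the form that we need, following Ladisch's method of magic representations. Since $\bar P$ is elementary abelian, the representation can be written down canonically.

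**Theorem 5.1.** *There is a $\Gamma_C$-equivariant bijection $\mathrm{Irr}(J\mid\theta)\to\mathrm{Irr}(U\mid\theta^*)$, $\chi\mapsto\chi^*$, such that $\kappa(\chi)=\kappa(\chi^*)$ and*
$$\omega_\chi(z)=\omega_{\chi^*}(z_U)\qquad\text{for all }z\in\mathbf Z(FJ).$$

*Proof.* **Step 1: the multiplicity algebra.** Put $i=e^*e_\theta\in A_1$. The Brauer quotient of $F\otimes iA_1i$ at $\bar P$ is $F\bar N^*\bar e^*$, so $i\neq0$. The subalgebra $\mathcal ON^*i\cong\mathcal ON^*e_{\theta^*}$ is a matrix algebra. Hence
$$iA_1i=\mathcal ON^*i\otimes S,$$
where $S\cong\mathrm{Mat}_m(\mathcal O)$ is its centralizer. The group $\Gamma_C$ acts on $S$, and $N^*$ acts trivially.

Put $S_F=F\otimes S$. As $\bar P$ centralizes $\bar N^*$, the algebra $S_F$ is a permutation $F\bar P$-module with $S_F(\bar P)=F$. Thus $S_F=\mathrm{End}_F(Y)$ for an endopermutation $F\bar P$-module $Y$. Moreover $m^2\equiv1\pmod p$.

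**Step 2: a representation over $F$.** For $R<\bar P$, let $W_R$ be the kernel of the augmentation $F[\bar P/R]\to F$. By Dade's classification [Da78], the Dade group of $\bar P$ is the direct sum of the cyclic groups generated by the classes $[W_R]$. The order of $[W_R]$ is $1$ if $|\bar P:R|=2$, is $2$ if $|\bar P:R|=p$ is odd, and is infinite otherwise.

So $Y$ has the same class as
$$W=\bigotimes_{R<\bar P}W_R^{\otimes n_R}$$
for unique integers $n_R$, where we take $n_R=0$ in the first case and $n_R\in\{0,1\}$ in the second. Negative exponents denote duals. Both $\mathrm{End}_F(W)$ and $\mathrm{End}_F(Y)$ have Brauer quotient $F$ at $\bar P$. Hence
$$\ell=\mathrm{Hom}_F(W,Y)(\bar P)$$
is one-dimensional.

Each $\alpha\in\Gamma_C$ acts on $S_F$ as conjugation by a semilinear bijection $t_\alpha$ of $Y$, unique up to a scalar. The action of $\bar P$ on $S_F$ has a unique lift to $Y$. So $t_\alpha xt_\alpha^{-1}=\alpha(x)$ on $Y$ for $x\in\bar P$.

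The modules $W_R$ are defined over $\mathbb F_p$. It follows that $n_{\alpha(R)}=n_R$ for all $R$. Therefore $\Gamma_C$ acts semilinearly on $W$, by maps $w_\alpha$ that permute cosets and tensor factors. We have $w_u=1$ whenever $u\in U$ centralizes $\bar P$.

The map $f\mapsto t_\alpha fw_\alpha^{-1}$ induces a semilinear bijection of $\ell$. For $u\in U$, let $s_F(u)\in S_F^\times$ be the unique choice of $t_u$ for which this bijection is the identity. By uniqueness, $s_F:U/N^*\to S_F^\times$ is a $\Gamma_C$-equivariant homomorphism.

If $u\in\mathbf C_U(P)$, then $s_F(u)$ is fixed by $\bar P$ and acts on $\ell$ through its image in $S_F(\bar P)=F$. Thus
$$\mathrm{Br}_{\bar P}(s_F(u))=1\qquad\text{for }u\in\mathbf C_U(P).\tag{5.1}$$

**Step 3: the bijection.** Since $p\nmid m$, the group $1+\mathfrak p$ is uniquely $m$-divisible. So for $u\in U$ there is a unique $s(u)\in S^\times$ which induces the action of $u$ on $S$, reduces to $s_F(u)$, and has a root of unity of $p'$-order as its determinant. Again by uniqueness, $s$ is an equivariant homomorphism which is trivial on $N^*$.

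The elements $u^\circ=s(u)^{-1}ui$ centralize $S$, and $u\mapsto u^\circ$ is a homomorphism. We obtain a $\Gamma_C$-equivariant algebra homomorphism
$$S\otimes\mathcal OUe_{\theta^*}\longrightarrow iA_Ji .$$
It is graded by $U/N^*\cong J/N$ and is bijective in degree $1$. So it is an isomorphism.

The idempotent $i$ generates $A_J$ as an ideal. Morita theory therefore gives an equivariant bijection $\chi\mapsto\chi^*$ with
$$\chi(1)/\theta(1)=\chi^*(1)/\theta^*(1).$$

**Step 4: blocks.** Let $T$ be a composition factor of a reduction of $\chi^*$ modulo $\mathfrak p$. The normal $p$-subgroup $P$ of $U$ acts trivially on $T$. The action on $Y\otimes T$ gives a $P$-equivariant linear map
$$FJ\longrightarrow S_F\otimes\mathrm{End}_F(T),\qquad a\mapsto iai,$$
where $P$ acts on the first tensor factor only. On $P$-fixed points, compose this map with $\mathrm{Br}_{\bar P}\otimes\mathrm{id}$, and call the result $\pi$.

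A central element $z$ of $FJ$ satisfies $\pi(z)=\omega_\chi(z)\,\mathrm{id}_T$. The difference $z-\mathrm{Br}_P(z)$ is a sum of relative traces from proper subgroups of $P$ containing $Z$, so $\pi$ kills it.

For $u\in\mathbf C_J(P)\le U$, we have $ui=s(u)u^\circ$. By (5.1), $\pi(u)$ is the action of $u$ on $T$. Hence
$$\omega_\chi(z)=\omega_{\chi^*}(\mathrm{Br}_P(z))=\omega_{\chi^*}(z_U).$$

**Step 5: degrees.** By Step 3 it suffices to show that $\kappa(\theta)=\kappa(\theta^*)$. Let $j$ be a primitive idempotent of $\mathcal O\bar N^*\bar e^*$, and let $\tau(a)$ denote the coefficient of $1$ in $a$.

The defect zero characters in $\bar e$ and $\bar e^*$ have degrees $\theta(1)$ and $\theta^*(1)$. Their values on $j$ are $m$ and $1$. Thus
$$m=\frac{|\bar N|}{\theta(1)}\,\tau(\bar ej),\qquad 1=\frac{|\bar N^*|}{\theta^*(1)}\,\tau(j).$$
By Lemma 3.2(1), $\tau(\bar ej)\equiv\tau(\bar e^*j)=\tau(j)\pmod{\mathfrak p}$. Both fractions are prime to $p$, so their quotient is congruent to $m\equiv\pm1$. ∎

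**Corollary 5.2.** *Under Hypothesis 4.1, the given datum is balanced if the datum of Theorem 4.2 is balanced.*

*Proof.* Since $B=Be$, only chains whose last term $P$ satisfies $\mathrm{Br}_P(e)\ne0$ contribute to $I(\Lambda(K))$.

Let $M/N$ be a $p$-subgroup of $K/N$. The $p$-subgroups $P\ge Z$ with $PN=M$ and $\mathrm{Br}_P(e)\neq0$ are the defect groups of $e$ as a block of $M$. They form a single $N$-orbit, and $P/Z\cong M/N$.

Hence the $N$-orbits of contributing elementary chains correspond to the elementary chains of $K/N$, and so to those of $K^\bullet$. By the Frattini argument, the chain of $K^\bullet$ corresponding to $C$ has stabilizer $(NG_C)^\bullet$.

Every $B$-admissible character of $G_C$ over $\lambda$ lies over $\theta^*$. By Theorem 5.1, $\chi^*$ is $B$-admissible if and only if $\chi$ is. So $\chi^*\mapsto\chi^\bullet$ identifies the pairs counted for the two data. This identification is equivariant, preserves the lengths of chains, and multiplies $\kappa$ by a constant. ∎

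## 6. The inductive DUN condition

Let $X$ be a quasi-simple group and let $e$ be a block of $X$ with non-central defect groups. An *$e$-pair* is a pair $(C,\theta)$, where $C$ is an elementary chain of $X$ starting at $\mathbf O_p(X)$ and $\theta\in\mathrm{Irr}(X_C)$ is $e$-admissible.

Let $(C,\theta)$ and $(C',\theta')$ be $e$-pairs, afforded by representations $\rho$ on $V$ and $\rho'$ on $V'$. Put
$$\mathcal N=\{(x,\alpha)\in X\rtimes(\mathcal H\times\mathrm{Aut}(X)):\ \alpha\text{ fixes }(C',\theta'),\ \mathrm{inn}(x)\alpha\text{ fixes }(C,\theta)\},$$
$$\Delta=\mathcal N\cap(X\rtimes\mathrm{Aut}(X)).$$
The group $\mathcal N$ acts on the characters of $\Delta$, by conjugation and through its Galois component. There is a homomorphism
$$X_C\times X_{C'}\to\Delta,\qquad(u,u')\mapsto(uu'^{-1},\mathrm{inn}(u')).$$

Suppose that the $(X_C\times X_{C'})$-module $\mathrm{Hom}_{\mathbb K}(V',V)$ extends to $\Delta$ along this homomorphism. Then each $(x,\gamma)\in\Delta$ acts as $f\mapsto\Phi f\Phi'^{-1}$. Here $\Phi$ and $\Phi'$ can be taken of finite order, and they are then unique up to a common root of unity.

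Let $\mathcal T=\{yt\gamma(y)^{-1}:y\in X\}$ be a $\gamma$-twisted conjugacy class of $X$. We write a superscript $+$ for the sum of the elements of a set. By Schur's lemma there are scalars $a,a'$, which are algebraic integers, such that
$$\rho\bigl((\mathcal Tx^{-1}\cap X_C)^+\bigr)\Phi=a\cdot\mathrm{id},\qquad \rho'\bigl((\mathcal T\cap X_{C'})^+\bigr)\Phi'=a'\cdot\mathrm{id}.\tag{6.1}$$

**Definition 6.1.** The two pairs are *linked* if the following conditions hold.

1. $\kappa(\theta)=\kappa(\theta')$.
2. The module $\mathrm{Hom}_{\mathbb K}(V',V)$ has an extension to $\Delta$ whose character is $\mathcal N$-invariant.
3. For this extension, $a\equiv a'\pmod{\mathfrak p}$ in (6.1) whenever $\gamma$ has $p'$-order in $\mathrm{Out}(X)$.

Being linked is unaffected by replacing either pair by an $X$-conjugate. Linked pairs lie over the same character of $\mathbf Z(X)$, because $(z,z)$ maps to $1\in\Delta$ for $z\in\mathbf Z(X)$. Every pair is linked to itself: let $(x,\gamma)$ act on $\mathrm{End}_{\mathbb K}(V)=\mathbb KX_Ce_\theta$ by $f\mapsto x\gamma(f)$.

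**Definition 6.2.** A non-abelian simple group $L$ satisfies the *inductive DUN condition* at $p$ if the following holds for every quasi-simple group $X$ with $X/\mathbf Z(X)\cong L$ and every block $e$ of $X$ with non-central defect groups. There is an $(\mathcal H\times\mathrm{Aut}(X))_e$-equivariant bijection between the $X$-orbits of $e$-pairs of even length and those of odd length, under which corresponding pairs are linked.

*Remark.* For $A=X\rtimes\mathrm{Aut}(X)$, the group $\Delta$ is the quotient of
$$\{(g,g')\in A_{C,\theta}\times A_{C',\theta'}:gg'^{-1}\in X\}$$
by the diagonal copy of $\mathbf C_A(X)$. So an extension amounts to two projective representations with equal factor sets and equal scalars on $\mathbf C_A(X)$. Condition (3) is the block condition of [Sp17], required here only for some cosets. The invariance in (2) is the equality of the functions $\mu_a$ in [NSV20]. Diagonal subgroups were used in this way by Marcus [Ma96].

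**Theorem 6.3.** *Let $(G,K,Z,\lambda,B,\mathcal A)$ be a datum in which $B$ is a block covering a $\Gamma$-stable block $e$ of $K$. Suppose that $K=ZX_1\cdots X_r$ with $r\ge1$, where the $X_i$ are the components of $K$ and $\mathbf O_p(X_i)\le Z$. Suppose that the block $e_i$ of $X_i$ covered by $e$ has non-central defect groups, and that $X_i/\mathbf Z(X_i)$ satisfies the inductive DUN condition, for each $i$. Then the datum is balanced.*

*Proof.* Let $G_0=\bigcap_i\mathbf N_G(X_i)$. A defect group $D$ of any block of $G$ covering $e$ meets each $X_i$ non-centrally, so $\mathbf C_G(D)\le G_0$. By [Na98, Theorem 9.19 and Lemma 9.20], such a block is the only block of $G$ covering the blocks of $G_0$ that it covers. In particular, $B\in FG_0$.

**Step 1: interpolation.** Let $\Omega_i^+$ and $\Omega_i^-$ be the sets of even and odd elementary chains of $X_i$. For integers $s,t\ge0$, let $\Omega_i(s,t)$ be the disjoint union of $s$ labelled copies of $\Omega_i^+$ and $t$ labelled copies of $\Omega_i^-$. Put $\Omega(s,t)=\prod_i\Omega_i(s,t)$. The group $\Gamma$ acts on this set, permuting the factors and fixing the labels.

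Let $\Sigma\le\Gamma$, let $i$ run over representatives of the $\Sigma$-orbits on $\{1,\dots,r\}$, and let $\Sigma_i$ be the stabilizer of $i$. The mark of $\Omega(s,t)$ at $\Sigma$ is
$$\prod_i\bigl(s\,|(\Omega_i^+)^{\Sigma_i}|+t\,|(\Omega_i^-)^{\Sigma_i}|\bigr).\tag{6.2}$$
So $\Omega(s,t)$ is a polynomial in $s,t$ with coefficients in the rational Burnside ring of a finite quotient of $\Gamma$. We claim that its value at $(1,-1)$ is $\Lambda(K)$.

The $p$-subgroups of $K$ containing $Z$ correspond to the $p$-subgroups of $\prod_iX_i/\mathbf Z(X_i)$. Sending a subgroup to the product of its projections is a closure operator. It retracts the poset of non-trivial $\Sigma$-stable elementary abelian subgroups onto its subposet of product subgroups.

With the trivial subgroup adjoined, this subposet is a direct product of posets, one for each $\Sigma$-orbit. The alternating number of chains starting at the least element $\hat0$ is $\sum_y\mu(\hat0,y)$, where $\mu$ is the Möbius function. This number is multiplicative in direct products. So the mark of $\Lambda(K)$ is (6.2) evaluated at $(1,-1)$, as claimed.

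It now suffices to prove that
$$I(\Omega(s,t))\cong I(\Omega(s+t,0))\qquad\text{for all }s,t\ge0.\tag{6.3}$$
Indeed, (6.3) is then an identity of polynomials. Its value at $(1,-1)$ reads $I(\Lambda(K))=I(\Omega(0,0))=0$.

**Step 2: matching characters of $K$.** Put $\tilde K=Z\times X_1\times\dots\times X_r$. The group $\Gamma$ acts on $\tilde K$, and multiplication $\tilde K\to K$ has a central kernel $Z_0$.

For $c=(c_i)\in\Omega(s,t)$, let $P_c$ be the product of $Z$ and the last terms of the $c_i$. Then $P_c\trianglelefteq G_c$ and $\mathbf C_{G_0}(P_c)\le G_c$. Also $B=Be_1\cdots e_r$. By (2.1), every $B$-admissible character of $G_c$ over $\lambda$ lies over a character $\theta$ of $K_c$ which lifts to $\lambda\times\theta_1\times\dots\times\theta_r$, where each $(c_i,\theta_i)$ is a labelled $e_i$-pair.

By the Clifford correspondence and (2.2), $I(\Omega(s,t))$ is the set of $G$-orbits of triples $(c,\theta,\chi)$. Here $\theta$ is as above, and $\chi\in\mathrm{Irr}(G_{c,\theta}\mid\theta)$ is $B$-admissible with $\kappa(\chi)=\kappa$.

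Choose the bijections of Definition 6.2 for one $X_i$ in each $\Gamma$-orbit, and transport them to the other components. Apply them on the $t$ odd copies, and apply the identity on the $s$ even copies. Central characters are preserved. We therefore obtain a $\Gamma$-equivariant bijection between the $K$-orbits of pairs $(c,\theta)$ for $\Omega(s,t)$ and the $K$-orbits of pairs $(c',\theta')$ for $\Omega(s+t,0)$.

Fix corresponding pairs. Their coordinates are linked, so $\kappa(\theta)=\kappa(\theta')$. Put $U=G_{c,\theta}$ and $U'=G_{c',\theta'}$. By equivariance, $KU=KU'$, and we call this group $J$.

**Step 3: matching the characters above them.** Put
$$\tilde{\mathcal N}=\{(n,\alpha)\in\tilde K\rtimes\Gamma:\ \alpha\text{ fixes }(c',\theta'),\ \mathrm{inn}(n)\alpha\text{ fixes }(c,\theta)\},\qquad\tilde\Delta=\tilde{\mathcal N}\cap(\tilde K\rtimes G).$$
The group $\tilde{\mathcal N}$ permutes the indices $i$. The stabilizers of $i$ in $\tilde{\mathcal N}$ and in $\tilde\Delta$ map to the groups $\mathcal N$ and $\Delta$ attached to the $i$-th coordinates.

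Choose an extension as in Definition 6.1 for one index in each $\tilde{\mathcal N}$-orbit, and transport it to the other indices. The invariance in Definition 6.1(2) makes this well defined up to isomorphism.

For each $\tilde\Delta$-orbit of indices, tensor induce the corresponding extension to $\tilde\Delta$. Take the tensor product of these modules and of the linear character $(n,g)\mapsto\lambda(n_0)$, where $n_0$ is the $Z$-coordinate of $n$. The resulting module $M$ has an $\tilde{\mathcal N}$-invariant character.

Let $V$ and $V'$ afford $\theta$ and $\theta'$. The restriction of $M$ to $\tilde K_c\times\tilde K_{c'}$ is $\mathrm{Hom}_{\mathbb K}(V',V)$. In particular $Z_0$ acts trivially. So $M$ is a module for
$$\tilde\Delta/Z_0\cong\{(g,g')\in U\times U':gg'^{-1}\in K\}.$$

Let $\mathcal P'$ be a projective representation of $U'$ associated with $\theta'$ whose factor set takes values in roots of unity. The action of $(g,g')$ on $M$ has the form $f\mapsto\mathcal P(g)f\mathcal P'(g')^{-1}$. This defines a projective representation $\mathcal P$ of $U$ associated with $\theta$. The two factor sets agree on $J/K$.

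The rule $\mathcal P'\otimes\mathcal Q\mapsto\mathcal P\otimes\mathcal Q$ gives a bijection
$$\mathrm{Irr}(U'\mid\theta')\to\mathrm{Irr}(U\mid\theta),\qquad\chi'\mapsto\chi.$$
It is induced by the functor $M\otimes_{\mathbb KK_{c'}}-$, so it depends only on the character of $M$. Hence it is $\tilde{\mathcal N}$-equivariant. It preserves $\kappa$, because $\chi(1)/\theta(1)=\chi'(1)/\theta'(1)$.

**Step 4: blocks.** It remains to show that $\omega_\chi(B_U)=\omega_{\chi'}(B_{U'})$. The element $B_J$ is a linear combination of sums of $K$-conjugacy classes $\mathfrak C$ of $p$-regular elements of $J\cap G_0$. For such a class, $\mathcal P((\mathfrak C\cap U)^+)$ and $\mathcal P'((\mathfrak C\cap U')^+)$ are scalars. The projective representation $\mathcal Q$ can be realized over $\mathcal O$. So it suffices to show that these two scalars are congruent modulo $\mathfrak p$.

Choose $(n,g')\in\tilde\Delta$ with $\mathfrak C\subseteq Kg'$. Then $g'\in G_0$, and $g'$ induces on each $X_i$ an automorphism of $p'$-order in $\mathrm{Out}(X_i)$. The set $\mathfrak Cg'^{-1}$ is the image of a twisted class
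$$\tilde{\mathcal T}=\{z\}\times\mathcal T_1\times\dots\times\mathcal T_r\subseteq\tilde K.$$
All fibres have size $h=|\{k\in Z_0:k\tilde{\mathcal T}=\tilde{\mathcal T}\}|$.

We claim that $p\nmid h$. Suppose that a $p$-element $k\in Z_0$ stabilizes $\tilde{\mathcal T}$. Let $\varphi$ be the automorphism of $\tilde K$ induced by an element of $\mathfrak C$. Then $\varphi(y)=k^{-1}y$ for some $y\in\tilde K$. The automorphism $\varphi$ has $p'$-order. It fixes $k$, because each $\mathbf O_p(X_i)$ is central in $G$. Iterating gives $k=1$, which proves the claim.

Since $g'\in G_0$, the element $(n,g')$ acts on $M$ factor by factor. Let $a_i,a_i'$ be the scalars (6.1) for $\mathcal T_i$. For some root of unity $\zeta$, the two scalars under consideration are
$$h^{-1}\zeta\lambda(z)\prod_ia_i\qquad\text{and}\qquad h^{-1}\zeta\lambda(z)\prod_ia_i'.$$
They are congruent by Definition 6.1(3).

Carrying out Steps 3 and 4 for one pair in each $\Gamma$-orbit, and transporting, proves (6.3). ∎

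## 7. The reduction

Theorem 1.2 is the special case of the next result in which $B$ is a block.

**Theorem 7.1.** *Let $(G,K,Z,\lambda,B,\mathcal A)$ be a non-central datum. If every non-abelian simple group involved in $K$ satisfies the inductive DUN condition at $p$, then the datum is balanced.*

*Proof.* We use induction on $|K:K\cap\mathbf Z(G)|$. In every datum constructed below, the non-abelian simple groups involved in the normal subgroup are involved in $K$. We may assume that $B$ is a block and, by (2.3), that $\mathbf O_p(K)=Z$.

Let $N=\mathbf F^*(K)$, and let $e$ be a block of $N$ covered by $B$. Apply Proposition 3.4. If $K_e<K$, the new datum is balanced by induction. Otherwise we replace $G$ by $G_e$ and $\mathcal A$ by $\Gamma_e$, which does not increase the index. Thus we may assume that $e$ is $\Gamma$-stable.

Suppose first that $e$ covers a block with non-central defect groups of some component of $K$. Let $N_0$ be the product of $Z$ and all such components. The group $N_0$ is $\Gamma$-stable, and so is the unique block of $N_0$ covered by $e$. The defect groups of that block properly contain $Z$.

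Apply Proposition 3.3 to $N_0$. The datum of the chain of length zero is balanced by Theorem 6.3. Any other chain $C$ occurring there has a last term $P>Z$ with $P\cap N_0=Z$. Since $Z$ is the Sylow $p$-subgroup of $K\cap\mathbf Z(G)$, this forces $N_0(K\cap\mathbf Z(G))<K$. Consequently
$$|\mathbf N_{N_0}(P):\mathbf N_{N_0}(P)\cap\mathbf Z(G_C)|\le|N_0:N_0\cap\mathbf Z(G)|<|K:K\cap\mathbf Z(G)|.$$
The datum of $C$ is non-central, so it is balanced by induction. Proposition 3.3 now shows that the given datum is balanced.

Suppose next that there is no such component. The group $N$ is a central product of $Z$, a nilpotent $p'$-group and the components. So $e$ has defect group $Z$, and Hypothesis 4.1 holds.

If $N\le\mathbf Z(G)$, then $K=\mathbf C_K(N)\le N$. This contradicts the assumption that the datum is non-central. Hence $N>K\cap\mathbf Z(G)$. The datum of Theorem 4.2 is non-central and satisfies
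$$|K^\bullet:K^\bullet\cap\mathbf Z(G^\bullet)|\le|K:N|<|K:K\cap\mathbf Z(G)|.$$
It is balanced by induction, and Corollary 5.2 completes the proof. ∎

## 8. The inductive DUN condition for simple groups with cyclic Sylow $p$-subgroups

Let $X$ be a quasi-simple group such that $X/\mathbf Z(X)$ has non-trivial cyclic Sylow $p$-subgroups. Then $p$ is odd and does not divide $|\mathbf Z(X)|$. Let $P$ be a Sylow $p$-subgroup of $X$, and put $X'=\mathbf N_X(P)$.

By a theorem of Blau [Bl85], which uses the classification, distinct cyclic Sylow subgroups of a simple group intersect trivially. Hence every block $e$ of $X$ of positive defect has defect group $P$. Let $e'$ be its Brauer correspondent in $X'$.

Up to conjugacy there are two elementary chains, with stabilizers $X$ and $X'$. The orbits of even and odd $e$-pairs are thus $\mathrm{Irr}(e)$ and $\mathrm{Irr}(e')$. All these characters have $p'$-degree.

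Let $R$ be the ring of integers of a sufficiently large finite unramified extension of $\mathbb Q_p$. We recall Rouquier's theorem ([Rq98]; see also [Li18, Section 11.12] and [KL18, Section 7]).

The bimodule $M_0=eRXe'$ has a unique non-projective indecomposable summand $M$, and $(1-e)RXe'$ is projective. For a simple $e'$-module $S$, the module $M\otimes_{RX'}S$ is uniserial. Its top $T(S)$ is an edge of the Brauer tree of $e$, and it is the uniserial module attached to one end $v(S)$ of that edge. The map $S\mapsto T(S)$ is a bijection onto the edges. The vertices $v(S)$ all lie in the same class of the bipartition of the tree.

Writing $\mathsf P(\cdot)$ for projective covers, we have
$$\mathsf P(M)=\bigoplus_S\mathsf P(T(S))\otimes_R\mathsf P(S)^\vee .$$
Let $v_0$ be the exceptional vertex, or any vertex if there is no exceptional one. Let $M_1$ be the sum of the terms for which $v(S)$ is the end of $T(S)$ nearer to $v_0$. Rouquier's theorem states that $\mathcal M=(M_1\to M)$ is a Rickard complex between $RXe$ and $RX'e'$.

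In particular, there is a bijection $\theta'\mapsto\theta$ from $\mathrm{Irr}(e')$ to $\mathrm{Irr}(e)$ such that the homology of $\mathbb K\otimes\mathcal M$ is the sum of the modules $\mathrm{Hom}_{\mathbb K}(V',V)$, each occurring once. Here $V$ and $V'$ afford $\theta$ and $\theta'$.

*Proof of Theorem 1.3.* The group $(\mathcal H\times\mathrm{Aut}(X))_{e,P}$ stabilizes $M$. So it acts on the Brauer tree preserving both classes of the bipartition. It fixes the exceptional vertex if there is one, and in any case it fixes a vertex of the centre of the tree. Choose $v_0$ to be fixed, as is done for Galois automorphisms in [KL18].

Then $M_1$ is stable as well, and the bijection $\theta'\mapsto\theta$ is equivariant. We show that corresponding characters are linked.

*Condition (1).* The character of $\mathcal M$ differs from that of $RXe'$ by a virtual projective character. Hence $|X:X'|\,\theta'(1)\equiv\pm\theta(1)\pmod p$. This gives $\kappa(\theta)=\kappa(\theta')$.

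*Condition (2).* Here $\Delta=X\rtimes\mathrm{Aut}(X)_{P,\theta'}$. Let $\Sigma_0$ be the group of automorphisms induced by $X'$. The image of $X\times X'$ in $\Delta$ is $X\rtimes\Sigma_0$. Let $\eta$ be the character of this group afforded by $\mathrm{Hom}_{\mathbb K}(V',V)$. For certain groups $\Sigma$ with $\Sigma_0\le\Sigma\le\mathrm{Aut}(X)_{P,\theta'}$, we define an extension $\xi_\Sigma$ of $\eta$ to $X\rtimes\Sigma$.

Suppose that $\Sigma/\Sigma_0$ is a $p'$-group. The group $X\rtimes\Sigma$ acts on $M_0$ by $(x,\gamma)f=x\gamma(f)$. As the index of $X\rtimes\Sigma_0$ is prime to $p$, the unique non-projective indecomposable summand for $X\rtimes\Sigma$ restricts to $M$. Its projective cover restricts to $\mathsf P(M)$.

The top of $M$ is multiplicity-free, and the set of terms defining $M_1$ is $\Sigma$-stable. So $M_1$ extends to a summand of this projective cover, and $\mathcal M$ extends to $X\rtimes\Sigma$. Let $\xi_\Sigma$ be the character of the $\eta$-component of the homology of $\mathbb K\otimes\mathcal M$. It is determined by the characters of the extended modules $M$ and $M_1$, and so does not depend on any further choice.

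Suppose that $\Sigma/\Sigma_0$ is a $p$-group. The group $X$ is perfect and $P=[P,X']$. So $X\rtimes\Sigma_0$ has no non-trivial $p$-quotient. Since $p\nmid\eta(1)$, there is a unique extension $\xi_\Sigma$ whose determinant has $p'$-order [Is76, Corollary 8.16].

These extensions are compatible with restriction and with the action of $\mathcal N$. By [Is76, Corollary 11.31], $\eta$ has some extension $\xi_0$ to $\Delta$.

For a fixed prime $q$, consider the groups $\Sigma$ for which $\Sigma/\Sigma_0$ is a $q$-group. The extension $\xi_\Sigma$ differs from the restriction of $\xi_0$ by a linear character of $\Sigma/\Sigma_0$. These linear characters form a family which is stable under restriction and conjugation. By the stable elements theorem [CE56, XII.10.1], they come from a unique linear character of $q$-power order of $\Delta/(X\rtimes\Sigma_0)$.

Hence there is a unique extension $\xi$ of $\eta$ to $\Delta$ which restricts to $\xi_\Sigma$ whenever $\Sigma/\Sigma_0$ has prime power order. By uniqueness, $\xi$ is $\mathcal N$-invariant. Comparing on Sylow subgroups shows that $\xi$ also restricts to $\xi_\Sigma$ whenever $\Sigma/\Sigma_0$ is a $p'$-group.

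*Condition (3).* Let $\gamma\in\mathrm{Aut}(X)_{P,\theta'}$ have $p'$-order in $\mathrm{Out}(X)$. Put $\Sigma=\langle\Sigma_0,\gamma\rangle$, and let $\mathcal T$ be a $\gamma$-twisted class. On any module for $X\rtimes\Sigma$, consider the operator
$$w(f)=\mathcal T^+\cdot\gamma(f)-f\cdot(\mathcal T\cap X')^+ .$$
It satisfies $w(ufu')=u\,w(f)\,\gamma(u')$ for $u\in X$ and $u'\in X'$. On the module affording $\xi_\Sigma$ it acts as $f\mapsto(a-a')f\Phi'^{-1}$.

Choose $k\ge1$ with $\gamma^k=1$ and $\Phi'^k=1$. Then $w^k$ is an endomorphism of the complex of bimodules $\mathcal M$. It acts on the $\eta$-component of the homology as $(a-a')^k$.

On $M_0$ we have $\mathcal T^+\gamma(f)=f\mathcal T^+$, so $w(f)=f\,(\mathcal T\setminus X')^+$. Let $t\in\mathcal T\setminus X'$. Its stabilizer for the twisted action of $X'$ is a $p'$-group, because $P\cap{}^tP=1$.

Therefore $w$ is a relative trace from $X\times1$ to $X\times X'$ of a map from $M_0$ to its $\gamma$-twist. As $M_0$ is projective over $RX$, the map $w$ factors through a projective bimodule. The same is then true of $w^k$ on $M$.

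Since $M$ is not projective and $M_1$ is, $w^k$ is not a homotopy equivalence of $\mathcal M$. The endomorphism ring of $\mathcal M$ in the homotopy category is the local ring $\mathbf Z(RX'e')$. So $w^k$ lies in its radical, and $(a-a')^k\in\mathfrak p$. Thus $a\equiv a'\pmod{\mathfrak p}$. ∎

*Proof of Corollary 1.4.* A non-abelian simple group involved in $G$ is involved in a composition factor of $G$, so its Sylow $p$-subgroups are cyclic. Apply Theorem 1.3, and then Theorem 1.2 with $K=G$. If $\sigma$ does not stabilize $B$ and $\lambda$, every term in Conjecture 1.1 is zero. Otherwise, count the fixed points of $\sigma$ on both sides of the bijection. ∎
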